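\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}

\title{On the existence of mean values of observables\\ for all times and all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mean value functionals defined by the BBGKY hierarchy and its dual for an infinite classical gas with bounded initial data. On the line, for smooth or singular potentials whose tails decay faster than any exponential, we prove that they exist for all times and all densities. Neither a hard core nor a finite range is needed. For tails of order $e^{-\kappa|q|}$ they exist for all times below a density proportional to $\kappa$. Examples show that this restriction is necessary, and that power tails cause immediate divergence at every density. For elastic hard cores with a finite-range potential we prove existence in every dimension, at small density and up to a fraction of the mean free time. In dimension two and higher the restriction on the density cannot be removed.

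\medskip\noindent
\emph{Key words:} infinite-particle systems; BBGKY hierarchy; dual BBGKY hierarchy; cumulant expansion; mean values.

\noindent
\emph{Mathematics Subject Classification:} 82C05; 70F45; 35Q70.
\end{abstract}

\tableofcontents

\section{Introduction}

The marginal distribution functions of a classical gas obey the BBGKY hierarchy \cite{CGP97}, and its marginal observables obey the dual hierarchy \cite{BG01}. Both hierarchies are solved by cumulant expansions \cite{GRS04,GG23}. For an infinite system a mean value is then a series of integrals over unbounded regions, whose convergence has to be proved. Building on \cite{Pe79,R06}, Ryabukha \cite{R09} proved convergence for bounded initial data and for particles on the line with a hard core and a finite-range potential. Her result requires a small density and a short time. For hard rods with no further interaction, global solutions were obtained in \cite{G92}. In higher dimensions, expansions are known to converge for short times for hard spheres \cite{L75,CGP97,BGSS} and for smooth short-range potentials \cite{GST,PSS}. The long-time results \cite{DHM,DJW} concern the Boltzmann--Grad limit of special initial states.

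A second line of work constructs the trajectories of infinitely many particles \cite{L68,DF77,BPY} and uses such constructions to solve the hierarchy \cite{GLL,SS74}. These results are global in time, but they apply to states that are probability measures. They do not give convergence of the mean value functional on the space of all bounded data.

In this paper we show that, on the line, the restrictions on time and density both disappear when the elastic core is replaced by a smooth or singular potential. The range may be infinite if the tail decays faster than any exponential (Propositions~\ref{P1} and~\ref{P3}). For the elastic class of \cite{R09} we extend the existence result to every dimension and to measurable observables (Proposition~\ref{P2}). We then show that the conditions on the tail, the dimension and the smoothness of the observable in the global result are necessary (Proposition~\ref{P4}).

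We begin with the setting. The particles have unit mass and coordinates $x_i=(q_i,p_i)\in\R^d\times\R^d$. For a configuration $Y=(x_1,\dots,x_n)$ we write $|Y|=n$ and
\[
K(Y)=\sum_i\frac{|p_i|^2}{2},\qquad U(Y)=\sum_{i<j}\Phi(q_i-q_j),\qquad L(Y)=\max_i|q_i| .
\]
We call $Y$ admissible if $U(Y)<\infty$. The potential $\Phi(q)=\varphi(|q|)$ tends to zero at infinity and belongs to one of three classes.
\begin{itemize}
\item[(R)] \emph{Regular:} $\Phi\in C^2(\R^d)$ is stable, that is, $U(Y)\ge-B|Y|$. Here we put $\sigma=0$.
\item[(S)] \emph{Singular:} $d=1$, $\Phi=+\infty$ for $|q|\le\sigma$ with $\sigma\ge0$, and $\Phi$ is $C^2$ for $|q|>\sigma$. For some $k>2$ and $c>0$,
\[
\Phi(q)\ge c(|q|-\sigma)^{-k},\qquad |\Phi''(q)|\le C(|q|-\sigma)^{-k-2}\qquad\text{as }|q|\downarrow\sigma .
\]
\item[(H)] \emph{Elastic hard core:} $\varphi=+\infty$ on $[0,\sigma)$ with $\sigma>0$, $\varphi\in C^2([\sigma,R])$, $\varphi'(\sigma+0)=0$, and $\varphi=0$ on $(R,\infty)$. For $d=1$ this is the class of \cite{R09}.
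\end{itemize}
Let $T_t$ denote the flow of an isolated finite system. In classes (R) and (S) it is global, by conservation of energy, and it is $C^1$. In class (H) we use, as \cite{R09} does, the standard fact that it is uniquely defined for all times outside a Lebesgue null set \cite{CGP97}. In all cases it preserves the energy and the Lebesgue measure.

In class (S), fix any $\eta>0$. Put $\Psi(q)=\eta(|q|-\sigma)^{-k}$ for $\sigma<|q|\le\sigma+1$ and $\Psi(q)=0$ for larger $|q|$. In the other classes put $\Psi=0$. Let $W(Y)=\sum_{i<j}\Psi(q_i-q_j)$. Initial states are sequences $F(0)=(F_n)$ of symmetric measurable functions which vanish off the admissible configurations and have finite norm
\[
\|F(0)\|=\sup_n\ \xi^{-n}\sup_{|Y|=n}|F_n(Y)|\,e^{\beta(K(Y)+W(Y))},\qquad \xi,\beta>0 .
\]
We denote this space by $L^\infty_{\xi,\beta}$. In classes (R) and (H) it is the space used in \cite{R09}. In class (S) the term $W$ suppresses close pairs, as a Boltzmann factor does. We refer to
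\[
\rho=\xi\,(2\pi/\beta)^{d/2}
\]
as the density. We usually omit the index $n$, which is determined by the argument.

A \emph{local observable} is a finite sequence $G(0)=(0,G_1,\dots,G_m,0,\dots)$ of symmetric measurable functions such that $G_s=0$ unless all $|q_i|\le a$, and $|G_s|\le C(1+\sum|p_i|)^m$. It is \emph{smooth} if the $G_s$ are $C^1$ and their first derivatives satisfy the same bound. It is \emph{additive} if only $G_1$ is nonzero.

Let $G(t)$ and $F(t)$ solve the dual hierarchy and the BBGKY hierarchy respectively. The two functionals for the mean value are
\begin{align}
\langle G(t)|F(0)\rangle&=\sum_{n\ge1}\frac1{n!}\int dx_1\dots dx_n\,G(t,Y)\,F(0,Y),\label{obs}\\
\langle G(0)|F(t)\rangle&=\sum_{n\ge1}\frac1{n!}\int dx_1\dots dx_n\,G(0,Y)\,F(t,Y).\label{sta}
\end{align}
Let $\lambda$ be the measure equal to $\frac{\xi^n}{n!}e^{-\beta(K+W)}dx_1\dots dx_n$ on the admissible $n$-particle configurations, $n\ge1$, and put
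\[
\N_t(G)=\int|G(t,Y)|\,d\lambda(Y).
\]
Functional \eqref{obs} converges absolutely for every $F(0)\in L^\infty_{\xi,\beta}$ if and only if $\N_t(G)<\infty$. In that case
\begin{equation}\label{bound}
|\langle G(t)|F(0)\rangle|\le\N_t(G)\,\|F(0)\| .
\end{equation}

Section~2 contains the estimates of $G(t)$. Sections~3 and~4 prove the existence of \eqref{obs} and \eqref{sta}. Section~5 proves the divergence results, and Section~6 contains final remarks. The constants $C,c>0$ never depend on the configuration or on the number of particles.

\section{Estimates for the solution of the dual BBGKY hierarchy}

For $S\subset Z$, let $T^Z_tS$ be the state at time $t$ of the particles $S$ when $Z$ moves in isolation. Write out the second-order cumulants in the regularized solution of \cite[Section~2]{R09}. The subtracted terms add up to the term $Z=S$ below, and we obtain
\begin{equation}\label{sol1}
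G(t,Y)=\sum_{S\subset Y}\ \sum_{S\subset Z\subset Y}(-1)^{|Y\setminus Z|}\,G(0,T_t^ZS).
\end{equation}
Interchanging the sums gives
\begin{equation}\label{sol2}
G(t,Y)=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}\,g(T_tZ),\qquad g(Z)=\sum_{S\subset Z}G(0,S).
\end{equation}

In the first two lemmas $d=1$, the potential is of class (R) or (S), and for some $\kappa>0$
\begin{equation}\label{decay}
\Phi''(q)=O(e^{-\kappa|q|})\qquad\text{as }|q|\to\infty .
\end{equation}
The same decay then holds for $\Phi'$ and $\Phi$. With $n=|Y|$ we put
\[
I(Y)=\sum_{i<j}e^{-\kappa|q_i-q_j|},\qquad E(Y)=n+K(Y)+W(Y)+I(Y).
\]
We also put $\nu=1$ in class (R) and $\nu=1+2/k$ in class (S). Thus $1\le\nu<2$, and
\begin{equation}\label{hess}
|\Phi''(q)|\,e^{\kappa|q|}\le C\big(1+\Psi(q)^\nu\big).
\end{equation}

\begin{lemma}\label{L1}
For admissible $Y$ we have $cW-Cn\le U\le C(W+I)$. If $N_j$ is the number of particles in $[j,j+1)$, then $I\le C\sum_jN_j^2$. In class {\rm(S)}, moreover, $I\le C(n+W)$.
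\end{lemma}

\begin{proof}
Divide the line into cells of length $h\le1$, with occupation numbers $N_j$. A pair of particles in cells $j,j'$ contributes at most $e^{\kappa}e^{-\kappa h|j-j'|}$ to $I$. Since $2N_jN_{j'}\le N_j^2+N_{j'}^2$, we get $I\le Ch^{-1}\sum N_j^2$, with $C$ independent of $h$. In class (S), two particles in one cell have $\Psi\ge\eta h^{-k}$. Hence $\sum N_j^2\le n+2h^kW/\eta$ and
\begin{equation}\label{Ih}
I\le C(h^{-1}n+h^{k-1}W).
\end{equation}
Taking $h=1$ gives both bounds on $I$.

Integrating the bounds on $\Phi''$ twice gives $|\Phi|\le C(\Psi+e^{-\kappa|q|})$, and hence the upper bound on $U$. In class (R) the lower bound is stability. In class (S) we have $\Phi\ge c\Psi-Ce^{-\kappa|q|}$, and the lower bound follows from \eqref{Ih} with $h$ small.
\end{proof}

The next lemma replaces the interaction region of \cite{Pe79,R09}. Instead of showing that $G(t,Y)$ vanishes outside a region, we show that it decays exponentially in the position of the outermost particle. The proof uses a weighted Gronwall estimate of Lieb--Robinson type; compare \cite{MPPT} for classical lattices. Here the weights move with the particles.

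\begin{lemma}\label{L2}
Let $G(0)$ be a smooth local observable and let $T>0$. For $|t|\le T$ and all admissible $Y$,
\begin{equation}\label{point}
|G(t,Y)|\le C\,2^{n}\exp\big\{-\kappa L(Y)+C\,E(Y)^{\nu/2}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E(Y)$. After reflecting the line if necessary, there is a particle $x_*$ with $q_*=L(Y)$, and no particle lies to its right. Pairing the terms of \eqref{sol2} gives
\begin{equation}\label{pair}
|G(t,Y)|\le\sum_{Z\subset Y\setminus x_*}\big|g(T_t(Z\cup x_*))-g(T_tZ)\big| .
\end{equation}
Fix $Z$. For $y\ge L(Y)$, let $Z_y$ be $Z\cup x_*$ with $q_*$ replaced by $y$. The functions $\Psi$ and $e^{-\kappa|q|}$ are nonincreasing in $|q|$, so $E(Z_y)\le E$. By Lemma~\ref{L1} and conservation of energy, $K+W\le CE$ along the whole trajectory of $Z_y$. Together with \eqref{hess}, this shows that for all $i$ and all times
\begin{equation}\label{vmu}
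|p_i|\le v:=CE^{1/2},\qquad
\sum_{j\ne i}|\Phi''(q_i-q_j)|\,e^{\kappa|q_i-q_j|}\le\mu^2,\qquad \mu:=CE^{\nu/2}\ge1 .
\end{equation}

The derivatives $u_i(s)=\partial q_i(s)/\partial y$ satisfy
\[
\ddot u_i=\sum_{j\ne i}\Phi''(q_i-q_j)(u_j-u_i).
\]
Initially $u_*=1$, and all other initial values and velocities vanish. Put
\[
w_i(s)=e^{-\kappa q_i(s)},\qquad D(s)=\max_i\,w_i\,(\mu|u_i|+|\dot u_i|).
\]
Since $w_i\le e^{\kappa|q_i-q_j|}w_j$, \eqref{vmu} gives $w_i|\ddot u_i|\le2\mu^2\max_jw_j|u_j|\le2\mu D$. Also $|\dot w_i|\le\kappa vw_i$. Therefore $|\dot D|\le(\kappa v+3\mu)D$ almost everywhere, and
\[
D(t)\le\mu\exp\{-\kappa y+(\kappa v+3\mu)T\}.
\]

The derivatives of $g$ with respect to $x_i$ vanish unless $|q_i|\le a$. For such particles $|u_i|+|\dot u_i|\le e^{\kappa a}D$. At $T_tZ_y$, the sum of the moduli of all first derivatives of $g$ is at most $Cn^m(1+v)^m\le CE^{2m}$. Absorbing the powers of $E$ into the exponential, we find
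\begin{equation}\label{dy}
\Big|\frac{d}{dy}\,g(T_tZ_y)\Big|\le C\exp\{-\kappa y+CE^{\nu/2}\}.
\end{equation}

The speed bound $v$ does not depend on $y$. As $y\to\infty$, the displaced particle therefore stays outside $[-a,a]$, and its force on the others tends to zero uniformly on $[-T,T]$. By continuous dependence, $g(T_tZ_y)\to g(T_tZ)$. Integrating \eqref{dy} over $y\ge L(Y)$ and inserting the result in \eqref{pair} proves \eqref{point}.
\end{proof}

For class (H) we use a decomposition into dynamical clusters, in the form developed for hard spheres in \cite{BGSS}. Fix $t>0$. Two particles are \emph{in contact} when their distance is at most $R$. A nonempty subset of $Y$ is a \emph{cluster} if, when it moves in isolation, the contacts during $[0,t]$ connect all its particles. Two disjoint clusters \emph{overlap} if, when each moves in isolation, a particle of one is at some time in $[0,t]$ in contact with a particle of the other.

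\begin{lemma}\label{L3}
Let $\Phi$ be of class {\rm(H)} and let $G(0)$ be a local observable. Almost every admissible $Y$ with $G(t,Y)\ne0$ has a partition into clusters with the following property. The overlap graph has at most $m$ components, and each component contains a particle that lies in the ball $|q|\le a$ at time $t$ under the isolated motion of its cluster.
\end{lemma}

\begin{proof}
By uniqueness of the flow, every $Z\subset Y$ has exactly one partition into pairwise nonoverlapping clusters, and these clusters move independently. For a partition $\mathbf P$ of $Z$ into clusters and $S\subset Z$, let $S^{\mathbf P}$ be the state of $S$ at time $t$ when each cluster moves in isolation. Then
\[
G(0,T^Z_tS)=\sum_{\mathbf P}G(0,S^{\mathbf P})\prod_{\{X,X'\}\subset\mathbf P}\big(1-\mathbf 1_{X,X'\text{ overlap}}\big).
\]
Expand the product as a sum over subgraphs of the overlap graph. Let $Z'$ be the union of the clusters in those components of the subgraph that meet $S$. The sum over the partitions and subgraphs on $Z\setminus Z'$ equals $1$, by the first sentence of the proof. Hence
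\[
G(0,T_t^ZS)=\sum_{S\subset Z'\subset Z}\psi_S(Z'),
\]
where $\psi_S(Z')$ is the sum of the terms $\pm G(0,S^{\mathbf P})$ over the partitions of $Z'$ and the subgraphs all of whose components meet $S$. By M\"obius inversion, the inner sum in \eqref{sol1} equals $\psi_S(Y)$. If it is nonzero, then $|S|\le m$, and some partition of $Y$ has the stated property.
\end{proof}

\section{Existence of the mean values: evolving observables}

The first proposition is our main result.

\begin{proposition}\label{P1}
Let $d=1$, let $\Phi$ be of class {\rm(R)} or {\rm(S)} and satisfy \eqref{decay}, and let $G(0)$ be a smooth local observable. If
\[
\rho<\kappa/4,
\]
then for every $t\in\R$ and every $F(0)\in L^\infty_{\xi,\beta}$ functional \eqref{obs} converges absolutely and satisfies \eqref{bound}. More precisely, for $T>0$ and $0<\theta<\kappa-4\rho$,
\begin{equation}\label{tail}
\int_{L(Y)\ge\Lambda}|G(t,Y)|\,d\lambda\le Ce^{-\theta\Lambda},\qquad |t|\le T,\quad\Lambda\ge0 .
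\end{equation}
In particular, if $\Phi$ has finite range, or if $\Phi''$ decays faster than every exponential, then the functional exists for all $t\in\R$ and all $\xi,\beta>0$.
\end{proposition}

\begin{proof}
Put $\rho'=(\kappa-\theta)/4>\rho$. We claim that for every $A>0$ there is $C$ such that, for all integers $l\ge1$,
\begin{equation}\label{mom}
\int_{L(Y)\le l}2^{n}e^{AE^{\nu/2}}d\lambda\le Ce^{4\rho'l}.
\end{equation}
Given this, Lemma~\ref{L2} bounds the integral of $|G(t,Y)|$ over $l\le L(Y)<l+1$ by $Ce^{-\kappa l}e^{4\rho'(l+1)}$, for every integer $l\ge0$. Summing over $l\ge\lfloor\Lambda\rfloor$ gives \eqref{tail}.

To prove \eqref{mom}, choose $0<\varepsilon<\beta$ so small that
\[
\rho_\varepsilon:=e^\varepsilon\xi\sqrt{2\pi/(\beta-\varepsilon)}<\rho'.
\]

In class (S), Lemma~\ref{L1} gives $E\le C(n+K+W)$. Since $\nu<2$, we have $AE^{\nu/2}\le C+\varepsilon(n+K+W)$. The integral in \eqref{mom} is therefore at most
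\[
C\sum_n\frac{(2\rho_\varepsilon\cdot2l)^n}{n!}\le Ce^{4\rho'l}.
\]

In class (R), $E\le n+K+C\sum N_j^2$. For every $M$,
\[
\sum_jN_j^2\le Mn+\Big(\sum_jN_j\mathbf 1_{N_j>M}\Big)^2 .
\]
Taking square roots, we obtain
\[
AE^{1/2}\le C_M+\varepsilon(n+K)+A'\sum_jN_j\mathbf 1_{N_j>M},
\]
where $A'$ does not depend on $M$. After integration over the momenta, the resulting bound factorizes over the $2l$ unit cells. Thus the integral in \eqref{mom} is at most
\[
e^{C_M}\Big(\sum_{N\ge0}\frac{(2\rho_\varepsilon)^N}{N!}\,e^{A'N\mathbf 1_{N>M}}\Big)^{2l}.
\]
As $M\to\infty$, the sum tends to $e^{2\rho_\varepsilon}$ by dominated convergence. For large $M$ it is less than $e^{2\rho'}$, which proves \eqref{mom}.

The last assertion follows by taking $\kappa>4\rho$.
\end{proof}

Under the last hypothesis, the function $z\mapsto\langle G(t)|(z^nF_n)_n\rangle$ is entire for every $t$. This applies, for example, to the Gaussian potential and to a smoothly truncated Lennard-Jones potential. Taking additive observables, we see that the density expansions of the local mass, momentum and kinetic energy have infinite radius of convergence at every time.

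We turn to class (H). There $b=\sup_Y|U(Y)|/|Y|$, taken over admissible $Y$, is finite. Let $\omega_d$ be the volume of the unit ball in $\R^d$, with $\omega_0=1$, and put
\[
\V(t)=\omega_dR^d+\omega_{d-1}R^{d-1}\big(2\sqrt b+\beta^{-1/2}\big)|t| .
\]

\begin{proposition}\label{P2}
Let $d\ge1$, let $\Phi$ be of class {\rm(H)}, and suppose that
\begin{equation}\label{small}
2^{2+d/2}e^2\rho\,\V(t)<1 .
\end{equation}
Then for every local observable, continuous or not, and every $F(0)\in L^\infty_{\xi,\beta}$, functional \eqref{obs} converges absolutely and satisfies \eqref{bound}.
\end{proposition}

\begin{proof}
By time reversal we may take $t>0$; the case $t=0$ is immediate. Let $\mathcal A_n$ be the set of admissible $n$-particle configurations that have a partition as in Lemma~\ref{L3}. If the blocks of any partition of $Y$ move in isolation, their total kinetic energy never exceeds $K+2bn$, where $K=K(Y)$. Hence
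\begin{equation}\label{pbar}
\sum_i|p_i(s)|\le n\bar p,\qquad \bar p=(2K/n+4b)^{1/2}.
\end{equation}
By \eqref{sol2} and Lemma~\ref{L3}, we also have
\begin{equation}\label{major}
|G(t,Y)|\le C\,2^n(n+K)^{2m}\,\mathbf 1_{\mathcal A_n}(Y).
\end{equation}

Fix the initial momenta. We estimate the volume of the section of $\mathcal A_n$ by integrating successively over relative translations, following the idea of \cite{BGSS}. To a pair of trajectories that come into contact during $[0,t]$ we assign a \emph{clock value}
\[
\tau=\begin{cases}
\omega_d|q_i(0)-q_j(0)|^d,&\text{if they are in contact at time }0,\\
\omega_dR^d+\omega_{d-1}R^{d-1}\bar p\,s,&\text{if their first contact is at time }s>0 .
\end{cases}
\]
Thus $0\le\tau\le V:=\omega_dR^d+\omega_{d-1}R^{d-1}\bar p\,t$.

Suppose that the labels are divided into blocks, and that each block carries trajectories given up to a common translation and satisfying \eqref{pbar}. A \emph{merger} is a choice of a pair $i,j$ in different blocks, together with a relative translation $y\in\R^d$ of these blocks for which the pair has a clock value. We measure mergers by summing over pairs and integrating over $y$.

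The mergers with $\tau\in[\tau_1,\tau_2]$ have measure at most $n^2(\tau_2-\tau_1)$. For contacts at time zero, each pair contributes exactly the length of the clock interval. For later contacts, note that a ball of radius $R$ moving along a curve sweeps out a new volume of at most $\omega_{d-1}R^{d-1}$ times the length of the curve. The bound then follows from $\sum_{i<j}|p_i-p_j|\le n^2\bar p$. Consequently, the sequences of $k$ successive mergers with nondecreasing clock values have measure at most $(n^2V)^k/k!$.

Every $Y\in\mathcal A_n$ is obtained from the one-particle blocks by two such sequences.
\begin{itemize}
\item In the first, each block carries its isolated motion. We go through the pairs that come into contact within a cluster, in order of their clock values, and merge their blocks whenever these differ. Before the time of a merger, neither block has been in contact with the rest of its cluster. The clock value is therefore the one computed from the isolated motions of the two blocks. This sequence ends with the partition into clusters.
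\item In the second, the clusters keep their isolated trajectories, and we merge overlapping blocks in order of the clock values. This sequence ends with the $r\le m$ components of the overlap graph.
\end{itemize}
Each final block has a particle in the ball $|q|\le a$ at time $t$. This confines its position to a set of volume at most $n\omega_da^d$. The $n-r$ relative translations and the $r$ final positions are linear coordinates on $\R^{dn}$ with unit Jacobian. Summing over the lengths of the two sequences, we find that the section of $\mathcal A_n$ has volume at most
\[
\sum_{r=1}^{\min(m,n)}(n\omega_da^d)^r\,\frac{(2n^2V)^{n-r}}{(n-r)!}.
\]

Now $n^{2(n-r)}\le e^{2n}\,n!\,(n-r)!$. The inequality $\sqrt{2x}\le1+x/2$ gives $V\le\V(t)(1+\beta K/2n)$, and hence $V^{n-r}\le\V(t)^{n-r}e^{\beta K/2}$. Finally,
\[
\xi^n\int dp_1\dots dp_n\,(n+K)^{2m}e^{-\beta K/2}\le Cn^{2m}(2^{d/2}\rho)^n .
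\]
The $\lambda$-integral of the right side of \eqref{major} is therefore at most $Cn^{3m}\big(2^{2+d/2}e^2\rho\V(t)\big)^n$. This is summable under \eqref{small}.
\end{proof}

For $d=1$, condition \eqref{small} has the same form as the condition in \cite{R09}, with different constants. It does not involve the observable or the size of its support. For $d\ge2$ and small $\rho R^d$, it allows a fixed fraction of the mean free time, which is the scale known for hard spheres \cite{L75,BGSS}.

\section{Existence of the mean values: evolving states}

For $\Lambda>0$ put $F^\Lambda(0,Y)=F(0,Y)\mathbf 1_{L(Y)\le\Lambda}$. The $L^1$ norms of these functions grow at most geometrically in $|Y|$. For such data the solution of the BBGKY hierarchy is the $L^1$-convergent series \cite{CGP97,GRS04}
\begin{equation}\label{Fsol}
F^\Lambda(t,S)=\sum_{n\ge0}\frac1{n!}\int_{|X|=n}dX\sum_{Z\subset X}(-1)^{|X\setminus Z|}\,F^\Lambda\big(0,\,T_{-t}(S\cup Z),\,X\setminus Z\big).
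\end{equation}
Terms in which $S\cup Z$ is not admissible are zero. For the infinite system we understand \eqref{sta} as the thermodynamic limit
\begin{equation}\label{lim}
\langle G(0)|F(t)\rangle=\lim_{\Lambda\to\infty}\langle G(0)|F^\Lambda(t)\rangle .
\end{equation}

\begin{proposition}\label{P3}
Under the hypotheses of Proposition~\ref{P1} or of Proposition~\ref{P2}, the limit \eqref{lim} exists and
\[
\langle G(0)|F(t)\rangle=\langle G(t)|F(0)\rangle .
\]
In the first case the error in \eqref{lim} is at most $C\|F(0)\|e^{-\theta\Lambda}$, uniformly for $|t|\le T$, and each $F_s(t)$ is a distribution of order at most one. In the second case each $F_s^\Lambda(t)$ converges in $L^1_{\rm loc}$.
\end{proposition}

\begin{proof}
Insert \eqref{Fsol} in \eqref{sta}. In each term change variables by the measure-preserving flow of $S\cup Z$, and then collect the terms with the same total number of particles. By the symmetry of $F^\Lambda(0)$, the coefficient of $F^\Lambda(0,Y)/|Y|!$ is \eqref{sol1}. Thus
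\begin{equation}\label{dual}
\langle G(0)|F^\Lambda(t)\rangle=\langle G(t)|F^\Lambda(0)\rangle .
\end{equation}
The rearrangement is justified by absolute convergence. Indeed, by conservation of energy, the sum of the moduli of the terms in \eqref{sol1} is at most $2^n$ times a polynomial in $n$, $K$ and $W$. This is $\lambda$-integrable on $\{L(Y)\le\Lambda\}$.

By \eqref{dual},
\[
\big|\langle G(t)|F(0)\rangle-\langle G(0)|F^\Lambda(t)\rangle\big|\le\|F(0)\|\int_{L(Y)>\Lambda}|G(t,Y)|\,d\lambda ,
\]
and the right side tends to zero. In the first case the rate is \eqref{tail}. The constants there depend on $G(0)$ only through $a$, $m$ and the bounds on the $G_s$ and their first derivatives, so the limit is a distribution of order at most one. In the second case the majorant \eqref{major} is common to all $G_s$ with $|G_s|\le1$ that vanish outside $\{L\le a\}$. Taking the supremum over them shows that $F_s^\Lambda(t)$ is Cauchy in $L^1(\{L\le a\})$.
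\end{proof}

\section{Nonexistence of the mean values}

The divergences below already occur for the smeared particle density, that is, for an additive observable $G_1=f(q)$. We write $\N_t(f)$ and $G^f(t)$ for this observable. By \eqref{sol2},
\begin{equation}\label{add}
G^f(t,Y)=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}\sum_{i\in Z}f\big(q_i^Z(t)\big),
\end{equation}
where $q_i^Z(t)$ is the position of particle $i$ when $Z$ moves in isolation.

The following lemma rules out cancellation in \eqref{add}, using information about the full system only. Fix $t$, numbers $\ell,P>0$ and a function $\chi\in C^1_c(\R^d)$. Put
\[
w=\xi\ell^d\int_{|p|\le P}e^{-\beta|p|^2/2}\,dp .
\]
The first component of a vector $q$ is denoted by $q^1$.

\begin{lemma}\label{L4}
Suppose that for infinitely many $n$ there are axis-parallel cubes $\Delta_0,\dots,\Delta_{n-1}$ of side $\ell$, with disjoint interiors, such that on $\Omega=\{Y:q_j\in\Delta_j,\ |p_j|\le P\}$ the following hold:
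\begin{itemize}
\item[\rm(i)] $Y$ is admissible and $W(Y)=0$;
\item[\rm(ii)] $\chi(q_0^Y(t))=1$, and $\chi(q_j^Y(t))=0$ for $j\ne0$;
\item[\rm(iii)] $Q(Y)=q_0^Y(t)^1$ is $C^1$, and $|\partial Q/\partial q_j^1|\ge\zeta_n>0$ for all $j$.
\end{itemize}
Put $\delta_n=\min\{1,\ell\zeta_n/(4n2^n)\}$, and let $r\in\{0,1\}$. If $w^n\delta_n^{\,r}$ is unbounded, then $\N_t(f)=\infty$ for some real $f\in C^r_c(\R^d)$.
\end{lemma}

\begin{proof}
Suppose not. Then $\N_t$ is a finite seminorm on the Banach space of complex $C^r$ functions supported in $\operatorname{supp}\chi$. It is lower semicontinuous by Fatou's lemma. By the Baire category theorem, $\N_t(f)\le C\|f\|_{C^r}$.

Let $Z\ne Y$ and $i\in Z$, and choose $j\notin Z$. The position $q_i^Z(t)$ does not depend on $q_j$, while $Q$ is monotone in $q_j^1$ with slope at least $\zeta_n$ in modulus. Hence the inequality $|q_i^Z(t)^1-Q|<\delta_n$ holds on a fraction at most $2\delta_n/(\ell\zeta_n)$ of $\Omega$. There are at most $n2^n$ pairs $(Z,i)$, so all these inequalities fail on at least half of $\Omega$. Let $\Omega'$ be the union of this part of $\Omega$ and its $n!$ relabellings. Then $\lambda(\Omega')\ge w^n/2$.

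Take $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$, and write $\phi(y)=\int\hat\phi(\tau)e^{\mathrm i\tau y}d\tau$. Put $f_\tau(q)=\chi(q)e^{\mathrm i\tau q^1/\delta_n}$. On $\Omega'$, formula \eqref{add} and (ii) give
\[
\int\hat\phi(\tau)\,e^{-\mathrm i\tau Q/\delta_n}\,G^{f_\tau}(t,Y)\,d\tau
=\sum_{Z,i}(-1)^{|Y\setminus Z|}\chi\big(q_i^Z(t)\big)\,\phi\Big(\frac{q_i^Z(t)^1-Q}{\delta_n}\Big)=1 ,
\]
because only the term $Z=Y$, $i=0$ survives. Taking moduli and integrating over $\Omega'$, we get
\[
\frac{w^n}{2}\le\int|\hat\phi(\tau)|\,\N_t(f_\tau)\,d\tau\le C\delta_n^{-r}.
\]
This contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{P4}
In each of the following cases there is $t_0>0$ such that, for every $0<|t|<t_0$, some real $f$ of the stated class has $\N_t(f)=\infty$.
\begin{itemize}
\item[\rm(a)] $d=1$, and $\Phi$ is of class {\rm(R)} or {\rm(S)}. For large $|q|$, and some $\kappa\ge0$ and $\alpha>2$,
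\[
c\,|q|^{-\alpha}e^{-\kappa|q|}\le|\Phi''(q)|\le C\,|q|^{-\alpha}e^{-\kappa|q|}.
\]
The density satisfies $\rho>2e\kappa e^{\kappa h}$, where $h=0$ in class {\rm(R)} and $h=\sigma+2$ in class {\rm(S)}. Here $f\in C^1_c$.
\item[\rm(b)] $d\ge2$, and $\Phi$ is of class {\rm(R)} or {\rm(H)}. The function $\varphi$ is $C^2$ on $(\sigma,\infty)$, has finite range, and is not identically zero there. The parameter $\xi$ exceeds a constant depending only on $\Phi$, $d$ and $\beta$. Here $f\in C^1_c$.
\item[\rm(c)] The same as {\rm(b)}, with $d=1$ and $f\in C_c^0$.
\end{itemize}
For such $t$ and $f$ there is a nonnegative $F(0)\in L^\infty_{\xi,\beta}$ for which both \eqref{obs} and \eqref{lim} are infinite.
\end{proposition}

For $\kappa=0$, case (a) covers every positive density. This includes the untruncated Lennard-Jones potential.

\begin{proof}
By time reversal we may take $t>0$. In each case we verify the hypotheses of Lemma~\ref{L4}. For a fixed $j$, the vectors $u_i(s)=\partial q_i(s)/\partial q_j^1$ solve
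\begin{equation}\label{var}
\ddot u_i=\sum_{l\ne i}H_{il}\,(u_l-u_i),\qquad H_{il}=\nabla^2\Phi(q_i-q_l),\qquad u_i(0)=\delta_{ij}e_1,\quad\dot u_i(0)=0,
\end{equation}
where $e_1$ is the first coordinate vector. Moreover $\partial Q/\partial q_j^1=e_1\cdot u_0(t)$.

\smallskip
\emph{Case} (a). Take $\ell=1/\kappa$ if $\kappa>0$, and $\ell=3/\rho$ if $\kappa=0$. Then $\rho\ell>2e^{\kappa(\ell+h)}$, so we can fix $P$ with
\begin{equation}\label{wbig}
w>2e^{\kappa(\ell+h)}.
\end{equation}
Let $r_0\ge3$ be so large that the two-sided bound on $\Phi''$ holds for $|q|\ge r_0-1$. Put $\Delta_0=[0,\ell]$ and $\Delta_j=r_0+j(\ell+h)+[0,\ell]$ for $1\le j<n$. Condition (i) holds by the choice of $h$.

We have $\Phi'(q)=O(|q|^{1-\alpha})$ with $\alpha>2$. As long as no particle has moved by more than $1/2$, the forces are therefore bounded uniformly in $n$. Hence no particle moves by more than $1/2$ before some time $t_0$ independent of $n$. Condition (ii) follows if $\chi=1$ on $[-1/2,\ell+1/2]$ and $\chi$ is supported in $[-1,\ell+1]$.

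Put $J_i=(1+|i|)^{-\alpha}e^{-\kappa(\ell+h)|i|}$. Up to time $t_0$ we have $|H_{il}|\le CJ_{i-l}$. For $j\ge1$, the coefficient $H_{0j}$ has constant sign and $|H_{0j}|\ge cJ_j$. We use the elementary inequality
\[
\sum_lJ_{i-l}J_{l-j}\le CJ_{i-j},
\]
familiar from Lieb--Robinson bounds \cite{NOS}. Let
\[
M(s)=\max_i\max_{s'\le s}\frac{|u_i(s')-\delta_{ij}|}{J_{i-j}} .
\]
Then $|u_l|\le(1+M)J_{l-j}$, and \eqref{var} gives $|\ddot u_i|\le C(1+M)J_{i-j}$. After decreasing $t_0$, it follows that $M(s)\le Cs^2$.

For $j=0$ this gives $u_0(t)\ge1/2$. For $j\ge1$, inserting it in \eqref{var} gives $\ddot u_0=H_{0j}+O(s^2J_j)$. Decreasing $t_0$ once more, we obtain $|u_0(t)|\ge ct^2J_j$. Thus (iii) holds with $\zeta_n=ct^2J_n$. By \eqref{wbig}, $w^n\delta_n\to\infty$.

\smallskip
\emph{Case} (b). We may assume that $R$ is the exact range of $\varphi$. Put $\varepsilon=1/300$. Let $r_*$ maximize $|\varphi''|$ on the interval
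\[
\big[\max\{(1-\varepsilon)R,\ (\sigma+R)/2\},\ R\big].
\]
Since $\varphi(R)=\varphi'(R)=0$, we have $A:=\varphi''(r_*)\ne0$ and $|\varphi'(r_*)|\le2\varepsilon r_*|A|$. For a unit vector $e$, the Hessian of $\Phi$ at $\pm r_*e$ therefore differs from $A\,e\otimes e$ by at most $2\varepsilon|A|$ in norm.

Let $e_2$ be a unit vector with $e_1\cdot e_2=1/4$. Consider the sites $r_*(ie_1+le_2)$, with $(i,l)$ in the comb
\[
\{(i,0):0\le i\le2N\}\cup\{(2i,l):0\le i\le N,\ 1\le l\le N\}.
\]
Sites that are neighbours in $\mathbb Z^2$ are at distance $r_*$. All other pairs are at distance at least $\sqrt{3/2}\,r_*>R$. The neighbour graph is a tree of degree at most three, with $n\ge N^2$ vertices. Every vertex is within $3N$ steps of the origin, which we label $0$.

Attach a cube of side $\ell$ to each site, and take $P=1$. Choose $\ell<r_*/(8\sqrt d)$ so small that the following holds whenever every particle is within $2\sqrt d\,\ell$ of its site. Only neighbours interact, there are no hard-core collisions, and for an edge with direction $e\in\{e_1,e_2\}$
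\begin{equation}\label{Hedge}
\|H_{il}-A\,e\otimes e\|\le3\varepsilon|A| .
\end{equation}
The forces are then bounded uniformly in $n$. Choose $t_0$, independent of $n$, so that the particles stay this close to their sites and $|A|t_0^2\le\varepsilon$. Conditions (i) and (ii) hold with $\chi=1$ for $|q|\le r_*/4$ and $\chi=0$ for $|q|\ge r_*/2$.

To prove (iii), root the tree at $j$, and let $i'$ denote the parent of $i\ne j$. Put $M_i(s)=\max_{s'\le s}|u_i(s')|$. Since $\|H_{il}\|\le2|A|$, equation \eqref{var} gives
\[
M_i\le\varepsilon\Big(M_{i'}+3M_i+\sum_{l\text{ child of }i}M_l\Big),\qquad i\ne j .
\]
Induction from the leaves shows that $M_i\le M_{i'}$. Consequently
\begin{equation}\label{rec}
\Big|u_i(s)-\int_0^s(s-s')\,H_{ii'}u_{i'}\,ds'\Big|\le5\varepsilon M_i(s)\quad(i\ne j),\qquad |u_j-e_1|\le6\varepsilon M_j .
\end{equation}

Let $j=i_0,i_1,\dots,i_{k_0}=0$ be the path from $j$ to $0$. Put $f_0=e_1$, and let $f_k\in\{e_1,e_2\}$ be the direction of the $k$th edge. Define
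\[
\phi_0=1,\qquad \phi_k(s)=A\int_0^s(s-s')\,f_k\cdot u_{i_{k-1}}(s')\,ds' .
\]
We claim that $\phi_k$ has constant sign, that $|\phi_k|$ is nondecreasing, and that
\begin{equation}\label{cone}
|u_{i_k}-\phi_kf_k|\le\tfrac18|\phi_k| .
\end{equation}
For $k=0$ this follows from the second inequality in \eqref{rec}. Assume it for $k-1$. Since $f_k\cdot f_{k-1}\ge1/4$, the product $f_k\cdot u_{i_{k-1}}$ has the sign of $\phi_{k-1}$, and
\begin{equation}\label{low}
|f_k\cdot u_{i_{k-1}}|\ge\tfrac18|\phi_{k-1}|\ge\tfrac19|u_{i_{k-1}}| .
\end{equation}
This proves the assertions on sign and monotonicity. By \eqref{Hedge}, \eqref{rec} and \eqref{low},
\[
|u_{i_k}-\phi_kf_k|\le27\varepsilon|\phi_k|+5\varepsilon M_{i_k}.
\]
As $|\phi_k|$ is nondecreasing, this gives $M_{i_k}\le2|\phi_k|$. Then \eqref{cone} follows from $37\varepsilon<1/8$.

Iterating \eqref{low} yields $|\phi_k(t)|\ge(|A|t^2/8)^k/(2k)!$. By \eqref{cone}, $|e_1\cdot u_0(t)|\ge|\phi_{k_0}(t)|/8$. Since $k_0\le3N$, condition (iii) holds with
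\[
\zeta_n=\frac{(|A|t^2/8)^{3N}}{8\,(6N)!}.
\]
This is $e^{-o(n)}$, because $n\ge N^2$. Hence $w^n\delta_n\to\infty$ as soon as $w>2$, which holds for large $\xi$.

\smallskip
\emph{Case} (c). Repeat the preceding argument with the chain of sites $0,r_*,\dots,(n-1)r_*$. It gives $\zeta_n>0$. Lemma~\ref{L4} with $r=0$ applies as soon as $w>1$.

\smallskip
Finally, if $\N_t(f)=\infty$, then the positive or the negative part of $G^f(t)$ has infinite integral. For $n\ge1$, let $F_n=\xi^ne^{-\beta(K+W)}$ on the set where $G^f(t)$ has that sign, and let $F_n=0$ elsewhere. Then \eqref{obs} is infinite. So is \eqref{lim}, by \eqref{dual} and monotone convergence.
\end{proof}

\section{Conclusion}

On the line, the existence of the functionals for smooth local observables is governed by the tail of the potential. In classes (R) and (S), they exist for all times and all densities if $\Phi''$ decays faster than every exponential. For the regular potentials of Proposition~\ref{P4}(a) with $\kappa>0$, they exist for all times when $\rho<\kappa/4$, and they fail at arbitrarily small times when $\rho>2e\kappa$. For power tails they fail at every density. We have not determined the exact critical density for exponential tails.

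Proposition~\ref{P4}(b) shows that the result for all densities is special to one dimension. Proposition~\ref{P4}(c) shows that it needs some smoothness of the observable. In particular, an estimate in terms of the supremum norm of the observable, such as the one in \cite{R09}, cannot hold at all densities.

The data constructed in Proposition~\ref{P4} belong to $L^\infty_{\xi,\beta}$, but we do not claim that they are the correlation functions of a probability measure. The divergence concerns the functionals on this space, and it does not conflict with the existence of infinite dynamics for long-range forces \cite{BPY}.

Lemma~\ref{L2} uses the variational equation of a smooth flow and does not apply to elastic collisions. For class (H), the existence result proved here is therefore Proposition~\ref{P2}, which holds in every dimension but is local in time.

\end{document}
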